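\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\gauss}{\mathfrak{g}}
\newcommand{\loc}{\operatorname{loc}}

\begin{document}
\title{Dimensional reduction for the four-dimensional $\varphi^4$ model\\ at positive temperature}
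\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The four-dimensional lattice $\varphi^4$ model with any number of components is studied at positive temperature and weak coupling. It is proved that, after a tuning of the bare mass, the law of the time-averaged field approaches that of the three-dimensional model, and that for one component it converges to the $\Phi^4_3$ measure. The ratio of the ultraviolet cut-off to the temperature may be stretched-exponentially large in the inverse coupling.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A quantum field at temperature $T$ is described by a Euclidean field on a slab whose time direction is a circle of length $1/T$. Ginsparg \cite{Gin} and Appelquist and Pisarski \cite{AP} argued that at distances much larger than $1/T$ only the time average of the field survives, and that it is governed by a three-dimensional theory. Landsman \cite{Lan} and Reisz \cite{Rei} examined the range of validity of this dimensional reduction in perturbation theory. Braaten and Nieto \cite{BN} and Kajantie, Laine, Rummukainen and Shaposhnikov \cite{KLRS} turned it into a systematic method; the underlying conjecture is formulated in \cite[Section~2]{KLRS}. The method is now a standard tool for thermal phase transitions, see e.g.\ Gould \cite{Gou}. It is used near the transition, where the three-dimensional theory is strongly coupled. Its parameters are computed by perturbation theory, and it is then expected to reproduce the four-dimensional theory beyond perturbation theory.

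On the mathematical side, Kopper, M\"uller and Reisz \cite{KMR} proved that the four-dimensional $\varphi^4$ model at positive temperature is renormalisable to all orders, with counterterms independent of $T$. This is a statement about formal power series. At zero temperature, Gaw\c{e}dzki and Kupiainen \cite{GK} and Bauerschmidt, Brydges and Slade \cite{BBS} controlled the weakly coupled model non-perturbatively and found Gaussian behaviour at large distances. Aizenman and Duminil-Copin \cite{ADC} showed that, for one component, the scaling limits are Gaussian at every coupling.

In three dimensions there is a non-Gaussian continuum theory, the $\Phi^4_3$ measure, whose construction goes back to Glimm and Jaffe \cite{GJ}. Hairer and Steele \cite{HS}, building on Hairer and Matetski \cite{HM} and Gubinelli and Hofmanov\'a \cite{GH}, proved that its lattice approximations converge without a restriction on the coupling. Hairer and Xu \cite{HX}, Furlan and Gubinelli \cite{FG} and Grazieschi, Matetski and Weber \cite{GMW} derived the associated dynamics from various microscopic models, all of which are three-dimensional. We are not aware of a published proof of the reduction from four to three dimensions that goes beyond formal power series.

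In this article we give such a proof for scalar fields. Let $U$ be a homogeneous quartic polynomial on $\R^n$ which is positive away from the origin. The choice $n=4$, $U(v)=(v\cdot v)^2$ gives the scalar sector of the Standard Model. We consider the probability measure proportional to $e^{-S(\varphi)}d\varphi$, where
\begin{equation}\label{eq:action}
S(\varphi)=\sum_x\Big[\frac12\sum_{i=1}^4(\varphi_{x+e_i}-\varphi_x)^2+\lambda U(\varphi_x)+\frac12\,\varphi_x\cdot m_0\varphi_x\Big],
\qquad x\in(\Z/N\Z)^3\times\Z/L\Z ,
\end{equation}
and the bare mass $m_0$ is a symmetric matrix. The temperature is $T=1/L$. The predicted three-dimensional coupling is $\lambda T$, and it becomes of order one at the distance $1/(\lambda T)$. We therefore take
\begin{equation}\label{eq:scaling}
N=\frac{L}{\lambda},\qquad \phi(x/N)=(NL)^{1/2}\varphi_x .
\end{equation}
Any fixed multiple of this length is covered by multiplying $U$ by a constant.

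Our main result, Theorem~\ref{thm:main}, applies whenever $\lambda\le(\log N)^{-300}$, and so for small $\lambda$ it allows any even $L$ with $4\le L\le\exp(\lambda^{-1/301})$. It gives an explicit value of $m_0$ such that, throughout a window of width of order $(\lambda T\log N)^2$ around this value, the law of the time average of $\phi$ is within Prokhorov distance $C\lambda^{1/15}$ of the law of the three-dimensional lattice model. For $n=1$ the time average converges to the $\Phi^4_3$ measure, with any prescribed coupling and mass (Corollary~\ref{cor:phi43}). The case in which $\lambda$ stays fixed while $L\to\infty$ is not covered.

The natural size of the $j$-th order contribution to $m_0$ is $\lambda^j$, which has to be compared with $(\lambda/L)^2$. For this reason we carry perturbation theory to order $\log N$. We use the flow equation of Polchinski \cite{Pol}, with mixed boundary conditions as in Keller, Kopper and Salmhofer \cite{KKS} and with norms in position space as in Brydges and Kennedy \cite{BK} and Duch \cite{Duc}. The truncated series is inserted into Girsanov's formula, following Barashkov and Gubinelli \cite{BG} and Gubinelli and Meyer \cite{GM}, see also \cite{BBD}. This determines the measure on the set where the field is small on every scale, in the sense of Benfatto et al.\ \cite{Ben}. Usually the complement of this set requires stability bounds and cluster expansions. Here we estimate its probability directly under the interacting measure, by the Gaussian domination of Fr\"ohlich, Simon and Spencer \cite{FSS}. The use of that inequality to control an expansion goes back to Bricmont et al.\ \cite{BFLLS}. It gives no information on the constant mode, which we treat separately. No other correlation inequality is needed, and this is why $n$ and $U$ are arbitrary.

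Section~\ref{sec:prelim} contains the notation and the norms, and Section~\ref{sec:average} deals with the averaging operators. In Section~\ref{sec:flow}, which is deterministic, we construct and compare the effective potentials of the two models. The main theorem is stated and proved in Section~\ref{sec:main}. The heat kernel estimates, and the two theorems that we take from the literature, are in the appendices.

\section{Preliminaries}
\label{sec:prelim}

The letters $C$ and $c$ denote positive constants which depend only on $n$ and $U$. For $v\in\R^n$, $|v|$ is the maximum norm. For a matrix or a tensor $K$, $|K|$ is the sum of the absolute values of its entries.

\subsection{Functional setting on the lattices}

Let $4\le L\le N$ be even integers, and put $a=1/N$ and $\eps=L/N$. The three-dimensional torus and the slab are
\[
Y=(a\Z/\Z)^3,\qquad X=Y\times(a\Z/\eps\Z),
\]
and $D$ stands for either of them. We write $\int$ for the average over $D$. Convolutions, kernels of operators and the inner product $(\phi,\psi)=\int\phi\cdot\psi$ all refer to this average. For $x\in D$, $|x|$ is $a$ times the graph distance from $x$ to the origin. By $\nabla^m$ we denote any product of $m$ forward difference quotients, and a norm of $\nabla^m\phi$ is understood as the maximum over all such products.

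The nearest-neighbour operator $-\Delta$ has the symbol $\omega(p)=4a^{-2}\sum_i\sin^2(ap_i/2)$, where $p_i\in(-\pi/a,\pi/a]$. On $X$ we have $p_4\in2\pi\eps^{-1}\Z$. Note that
\begin{equation}\label{eq:gap}
\omega(p)\ge\frac4{\pi^2}\sum_ip_i^2;\qquad\text{thus }\ \omega(p)\ge16\ \text{ if }p\ne0,\quad \omega(p)\ge16\eps^{-2}\ \text{ if }p_4\neq0 .
\end{equation}
For a symmetric $n\times n$ matrix $\mu$, let $\nu^D_\mu$ be the probability measure on fields $\phi\colon D\to\R^n$ given by
\begin{equation}\label{eq:measure}
\nu^D_\mu(d\phi)\propto\exp\Big(-\frac12(\phi,-\Delta\phi)-\int U(\phi)-\frac12(\phi,\mu\phi)\Big)d\phi .
\end{equation}
The change of variables \eqref{eq:scaling} turns \eqref{eq:action} into $\nu^X_\mu$, with $\eps=\lambda$ and $\mu=N^2m_0$.

For $s\ge0$ we put
\[
P_s=e^{-s(1-\Delta)},\qquad C_s=\int_s^\infty P_u\,du=P_s(1-\Delta)^{-1},\qquad \ell_s=\max(a,\sqrt s).
\]
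These operators act on each component separately, and we use the same symbols for their kernels. Thus $P_s(x)=\sum_pe^{-s(1+\omega(p))}e^{ip\cdot x}$. On $X$, the part of this sum with $p_4\ne0$ is called $P_s^\perp$. We write $\gauss_s$ for the centred Gaussian measure with covariance $C_s$. A superscript indicates the lattice when this is needed, and $\ell$ without an index means $\ell_s$. The following lemma is proved in Appendix~\ref{app:heat}.

\begin{lemma}\label{lem:heat}
For $0\le s\le1$ and $0\le m\le4$,
\begin{gather}
\int|\nabla^mP_s(x)|\,e^{|x|/\ell}\,dx\le C\ell^{-m},\label{eq:heat1}\\
\|P^Y_s\|_\infty\le C\ell^{-3},\qquad \|P^\perp_s\|_\infty\le C\eps\ell^{-4}e^{-8s/\eps^2},\label{eq:heat2}\\
C_s^Y(0)\le C\ell^{-1},\qquad C^X_s(0)\le C(\ell+\eps)\ell^{-2}.\label{eq:heat3}
\end{gather}
\end{lemma}

The size of a field at scale $s$ is measured by
\[
|\phi|_s=\ell_s\|\phi\|_\infty+\ell_s^3\|\nabla^2\phi\|_\infty ,
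\]
which is non-decreasing in $s$.

\subsection{Spaces of polynomials}

For even $k\ge2$, let $\calP_k(D)$ be the space of real homogeneous polynomials of degree $k$ in $\phi$ which are invariant under translations and under $x\mapsto-x$. Each $V\in\calP_k(D)$ has a unique symmetric tensor-valued kernel $K$ such that
\[
V(\phi)=\int K(x_1,\dots,x_k)[\phi(x_1),\dots,\phi(x_k)]\,dx_1\cdots dx_k .
\]
We put
\[
\|V\|^*_s=\int|K(x_1,\dots,x_k)|\,e^{\operatorname{diam}\{x_1,\dots,x_k\}/\ell}\,dx_1\cdots dx_k ,
\]
and $\|V\|_s=\|V\|_s^*$ if $k\ge4$. If $k=2$, then $V(\phi)=(\phi,K*\phi)$, where $K(y)=K(-y)$ is a symmetric matrix. In this case we define
\[
\loc V=\int K,\qquad [V]_s=\int|K(y)|\min\Big(1,\frac{|y|^2}{\ell^2}\Big)e^{|y|/\ell}\,dy,\qquad \|V\|_s=|\loc V|+[V]_s .
\]
Let $V'$ and $V''$ be the gradient and the Hessian of $V$ with respect to $(\cdot,\cdot)$. For an even scalar kernel $P$ we set
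\[
\calL_PV=\tfrac12\operatorname{Tr}(PV''),\qquad B_s(V_1,V_2)=\tfrac12(V_1',P_sV_2').
\]
The operator $\calL_P$ lowers the degree by two, and $B_s$ maps $\calP_{k_1}\times\calP_{k_2}$ into $\calP_{k_1+k_2-2}$.

\begin{lemma}\label{lem:norms}
Let $V\in\calP_k$, $V_1\in\calP_{k_1}$, $V_2\in\calP_{k_2}$ and $0\le u\le s\le1$. Then
\begin{itemize}
\item[(a)] $\|V'(\phi)\|_\infty\le Ck\|V\|_s(|\phi|_s/\ell)^{k-1}$ and $|V(\phi)|\le C\|V\|_s(|\phi|_s/\ell)^k$;
\item[(b)] $\|\calL_PV\|^*_s\le k^2\|P\|_\infty\|V\|_s$ if $k\ge4$;
\item[(c)] $\|B_s(V_1,V_2)\|^*_s\le Ck_1k_2\|V_1\|_s\|V_2\|_s$;
\item[(d)] $\|V\|_s^*\le\|V\|_u^*$, and if $k=2$ then $|\loc V|\le\|V\|^*_u$ and $[V]_s\le C(\ell_u/\ell_s)^2\|V\|_u^*$.
\end{itemize}
\end{lemma}

\begin{proof}
By translation invariance, any one variable in the integral defining $\|V\|^*_s$ may be fixed rather than averaged. This gives (a) for $k\ge4$. The kernel of $\calL_PV$ is $k(k-1)/2$ times the contraction of two arguments of $K$ with $P$, which gives (b). The kernel of $B_s(V_1,V_2)$ is the symmetrisation of
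\[
\frac{k_1k_2}2\iint K_1(\dots,y)P_s(y-y')K_2(y',\dots)\,dy\,dy'.
\]
The diameter of the set of all arguments is at most $|y-y'|$ plus the diameters of the sets of arguments of $K_1$ and $K_2$. Hence (c) follows from \eqref{eq:heat1} when $k_1,k_2\ge4$.

Now let $k=2$. Since $K$ is even,
\[
K*h=(\loc V)\,h+\frac12\int K(y)\big[h(\cdot+y)+h(\cdot-y)-2h\big]\,dy .
\]
The bracket is a signed sum of $(|y|/a)^2$ translates of functions $a^2\nabla^2h$, by vectors of length at most $|y|$. Therefore, if $\mathcal N(h)$ denotes either $\|h\|_\infty$ or $\int|h(x)|e^{|x|/\ell}dx$, we have
\begin{equation}\label{eq:twopoint}
\mathcal N(K*h)\le C\|V\|_s\big(\mathcal N(h)+\ell^2\mathcal N(\nabla^2h)\big).
\end{equation}
The first choice of $\mathcal N$ gives (a). With the second choice, \eqref{eq:heat1} and \eqref{eq:twopoint} give $\mathcal N(K_1*P_s)\le C\|V_1\|_s$ if $k_1=2$. Applying \eqref{eq:twopoint} twice gives $\mathcal N(K_1*K_2*P_s)\le C\|V_1\|_s\|V_2\|_s$ if $k_1=k_2=2$. This proves the remaining cases of (c).

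Finally, (d) follows from the inequality $\min(1,b^2t^2)e^{bt}\le Cb^2e^t$ for $0<b\le1$ and $t\ge0$, used with $b=\ell_u/\ell_s$ and $t=|y|/\ell_u$.
\end{proof}

\section{Averaging in the time direction}
\label{sec:average}

Averages over the thin direction are a basic tool for partial differential equations on thin domains, see Raugel and Sell \cite{RS}. As in \cite[Section~3]{BDL}, we use the average together with a right inverse. For a field $\phi$ on $X$ and a field $\psi$ on $Y$ we put
\[
M\phi(y)=\frac1L\sum_z\phi(y,z),\qquad R\psi(y,z)=\psi(y),\qquad \Pi=\mathrm{Id}-RM .
\]

\begin{lemma}\label{lem:average}
The map $R$ is an isometry with adjoint $M$, and $P^X_s=RP^Y_sM+P_s^\perp$. Moreover, $|R\psi|_s=|\psi|_s$ and $|M\phi|_s\le|\phi|_s$. Under $\gauss^X_s$, the fields $M\phi$ and $\Pi\phi$ are independent, and $M\phi$ has the law $\gauss^Y_s$.
\end{lemma}

\begin{proof}
The operator $RM$ is the orthogonal projection onto the Fourier modes with $p_4=0$, and on these modes the two symbols $\omega$ coincide. The maps $M$ and $R$ commute with the spatial difference quotients and do not increase the supremum norm. All the assertions follow from these facts.
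\end{proof}

\begin{lemma}\label{lem:restrict}
Let $V,V_1,V_2$ belong to the spaces $\calP_k(X)$. Then $V\circ R\in\calP_k(Y)$, and neither $\|\cdot\|_s$ nor $\|\cdot\|^*_s$ increases under $V\mapsto V\circ R$. If $k=2$ then $\loc(V\circ R)=\loc V$. Furthermore,
\begin{align}
B^X_s(V_1,V_2)\circ R&=B^Y_s(V_1\circ R,V_2\circ R),\label{eq:resB}\\
(\calL_{P^X_s}V)\circ R&=\calL_{P^Y_s}(V\circ R)+(\calL_{P^\perp_s}V)\circ R .\label{eq:resL}
\end{align}
\end{lemma}

\begin{proof}
The kernel of $V\circ R$ is the average of $K$ over the time coordinates, and the projection from $X$ to $Y$ does not increase distances. This proves the statements on the norms and on $\loc$. By translation invariance, $V'(R\psi)$ does not depend on the time coordinate, so $V'(R\psi)=R\,(V\circ R)'(\psi)$. This gives \eqref{eq:resB}. Identity \eqref{eq:resL} follows from Lemma~\ref{lem:average} and $(V\circ R)''(\psi)=MV''(R\psi)R$.
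\end{proof}

\section{Effective potentials on the slab and on the torus}
\label{sec:flow}

In this section we solve the flow equation $\partial_sV=\calL_{P_s}V-B_s(V,V)$ approximately on both lattices, and we compare the two solutions. The following assumption is in force from now on.

\begin{assumption}\label{ass}
We have $\eps\le(\log N)^{-300}$, and $r$ is a symmetric $n\times n$ matrix with $|r|\le(\log N)^2$.
\end{assumption}

We shall use the parameters
\begin{equation}\label{eq:param}
\delta=\eps^{1/15},\quad \gamma=\delta^3,\quad \tau=\gamma^2,\quad \eta=\delta^{5/4},\quad J=\lceil\log N\rceil,\quad \Lambda=C_*J^6,\quad \theta=\Lambda^3\delta ,
\end{equation}
where the constant $C_*$ is fixed in Lemmas~\ref{lem:bounds} and~\ref{lem:diff}. Since $\delta\le(\log N)^{-20}$, we have $\theta\to0$ as $N\to\infty$. In all the lemmas below, $N$ is assumed to exceed a constant which depends only on $n$ and $U$. Note that $a\le\eps=\gamma^5$ and $\ell_\tau=\gamma$.

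Let $A$ be the symmetric matrix for which $\sum_{b=1}^n\partial_b^2U(v)=v\cdot Av$. The terms of the expansion are labelled by triples
\[
\alpha=(j,i,k),\qquad j,i\ge0,\quad 1\le|\alpha|:=j+i\le J,\quad k\in\{2,4,\dots,2j+2\}.
\]
Here $j$ is the order in $U$, $i$ is the order in $r$, and $k$ is the degree in $\phi$. Terms with any other label are zero.

\begin{definition}\label{def:flow}
For $s\in[0,\tau]$, the polynomials $V_\alpha(s)=V^D_\alpha(s)\in\calP_k(D)$ solve
\begin{equation}\label{eq:flow}
\partial_sV_\alpha=S_\alpha:=\calL_{P_s}V_{j,i,k+2}-\sum B_s(V_{\alpha_1},V_{\alpha_2}),
\end{equation}
where the sum is over the ordered pairs with $j_1+j_2=j$, $i_1+i_2=i$ and $k_1+k_2=k+2$. At $s=0$,
\[
V_{1,0,4}=\int U(\phi),\qquad V_{0,1,2}=\tfrac12(\phi,r\phi),\qquad V_{j,0,2}=\tfrac12(\phi,\mu^D_j\phi),
\]
and all other terms vanish. On $Y$ we take $\mu^Y_1=-C^Y_0(0)A$ and $\mu_j^Y=0$ for $j\ge2$. On $X$ we determine $\mu_j^X$ by the matching condition
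\begin{equation}\label{eq:match}
\loc V^X_{j,0,2}(\tau)=\loc V^Y_{j,0,2}(\tau).
\end{equation}
Finally, we put
\begin{equation}\label{eq:mustar}
\mu_*=\mathrm{Id}+\sum_{j=1}^J\mu^X_j,\qquad \mu_{\mathrm W}=\mathrm{Id}-C^Y_0(0)A,\qquad V_s=\sum_\alpha V_\alpha(s).
\end{equation}
\end{definition}

We order the labels by increasing $|\alpha|$ and then by decreasing $k$. The right-hand side of \eqref{eq:flow} involves only earlier labels, so the system is solved by successive integrations, and \eqref{eq:match} has a unique solution $\mu_j^X$. The terms with $i=0$ do not involve $r$, and hence neither does $\mu_*$. At first order,
\begin{equation}\label{eq:first}
V_{1,0,4}(s)=\int U(\phi),\qquad V_{0,1,2}(s)=\tfrac12(\phi,r\phi),\qquad V^Y_{1,0,2}(s)=-\tfrac12C^Y_s(0)(\phi,A\phi).
\end{equation}

To each label we attach the integers
\[
l=j+1-k/2\ge0,\qquad e_\alpha=3j+2i-k/2\ge1 ,
\]
the first of which is the number of loops.

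\begin{lemma}\label{lem:bounds}
If $C_*$ is large enough, then for all $\alpha$ and $s\in[0,\tau]$,
\begin{equation}\label{eq:bounds}
\|V^D_\alpha(s)\|_s\le\Lambda^{e_\alpha}\,\ell^{\,k+2i-4}\,\gamma_s^{\,l},
\end{equation}
where $\gamma_s=\ell_s$ if $D=Y$ and $\gamma_s=\gamma$ if $D=X$.
\end{lemma}

\begin{proof}
We argue by induction on $\alpha$, first on $Y$ and then on $X$. We shall obtain \eqref{eq:bounds} with $CJ^6\Lambda^{e_\alpha-1}$ in place of $\Lambda^{e_\alpha}$, where $C$ depends neither on $\alpha$ nor on $C_*$. It then suffices to take $C_*\ge C$. For the three terms in \eqref{eq:first}, this improved bound follows from Assumption~\ref{ass} and \eqref{eq:heat3}.

Consider any other term. By \eqref{eq:heat2}, $\|P_s\|_\infty\le C\gamma_s\ell^{-4}$ on both lattices. The label $(j,i,k+2)$ has the exponents $l-1$ and $e_\alpha-1$. The sum in \eqref{eq:flow} has at most $CJ^3$ terms, and in each of them $l_1+l_2=l$ and $e_{\alpha_1}+e_{\alpha_2}=e_\alpha-1$. All degrees are at most $2J+2$. Hence Lemma~\ref{lem:norms}(b),(c) and the induction hypothesis give
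\begin{equation}\label{eq:source}
\|S_\alpha(s)\|^*_s\le CJ^5\Lambda^{e_\alpha-1}\ell^{\,k+2i-6}\gamma_s^{\,l}.
\end{equation}
We integrate this with the help of Lemma~\ref{lem:norms}(d) and of
\begin{equation}\label{eq:integrals}
\int_0^s\ell_u^{\,b-2}\,du\le3J\ell_s^{\,b}\quad(b\ge0),\qquad \int_s^\tau\ell_u^{-4}\,du\le2\ell_s^{-2}.
\end{equation}
If $k\ge4$, then $V_\alpha(0)=0$. The first inequality in \eqref{eq:integrals}, with $b=k+2i-4$, and $\gamma_u\le\gamma_s$ give the claim.

Let $k=2$, so that $l=j$. Since $[V_\alpha(0)]_s=0$, we have
\[
[V_\alpha(s)]_s\le CJ^5\Lambda^{e_\alpha-1}\gamma_s^{\,j}\,\ell_s^{-2}\int_0^s\ell_u^{\,2i-2}\,du\le CJ^6\Lambda^{e_\alpha-1}\ell_s^{\,2i-2}\gamma_s^{\,j}.
\]
It remains to estimate $\loc V_\alpha(s)$. If $i\ge1$, it vanishes at $s=0$, and we use the first inequality in \eqref{eq:integrals} with $b=2i-2$. If $i=0$ and $D=Y$, then $j\ge2$. Again it vanishes at $s=0$, and we use the same inequality with $b=j-2$. If $i=0$ and $D=X$, then \eqref{eq:match} and the improved bound on $Y$ give
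\[
|\loc V^X_\alpha(\tau)|\le CJ^6\Lambda^{e_\alpha-1}\gamma^{j-2}\le CJ^6\Lambda^{e_\alpha-1}\ell_s^{-2}\gamma^j .
\]
We then integrate \eqref{eq:source} from $s$ to $\tau$ by the second inequality in \eqref{eq:integrals}.
\end{proof}

By Lemma~\ref{lem:restrict}, the two flows differ only through loops which carry a non-zero time frequency. Such a loop contributes a factor $\eps$ instead of $\gamma$.

\begin{lemma}\label{lem:diff}
Put $E_\alpha=V^X_\alpha\circ R-V^Y_\alpha$. If $C_*$ is large enough, then for all $\alpha$ and $s\in[0,\tau]$,
\[
\|E_\alpha(s)\|_s\le\frac\eps\gamma\,\Lambda^{e_\alpha}\ell^{\,k+2i-4}\gamma^{\,l}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:resB} and \eqref{eq:resL},
\[
\partial_sE_\alpha=\calL_{P^Y_s}E_{j,i,k+2}+\big(\calL_{P^\perp_s}V^X_{j,i,k+2}\big)\circ R-\sum\big[B^Y_s(E_{\alpha_1},V^X_{\alpha_2}\circ R)+B^Y_s(V^Y_{\alpha_1},E_{\alpha_2})\big].
\]
We use induction on $\alpha$, Lemma~\ref{lem:bounds}, the inequality $\ell\le\gamma$ and the bound $\|P_s^\perp\|_\infty\le C\eps\ell^{-4}$. As in \eqref{eq:source}, we find
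\[
\|\partial_sE_\alpha\|_s^*\le\frac\eps\gamma\,CJ^5\Lambda^{e_\alpha-1}\ell^{\,k+2i-6}\gamma^{\,l}.
\]
If $k\ge4$ or $i\ge1$, then $E_\alpha(0)=0$. Otherwise $[E_\alpha(0)]_s=0$, and $\loc E_\alpha(\tau)=0$ by \eqref{eq:match}. Integrating exactly as in the case $D=X$ of Lemma~\ref{lem:bounds}, we obtain the claim with $CJ^6\Lambda^{e_\alpha-1}$ in place of $\Lambda^{e_\alpha}$.
\end{proof}

Summing \eqref{eq:flow} over $\alpha$, we see that
\begin{equation}\label{eq:approx}
\partial_sV_s=\calL_{P_s}V_s-B_s(V_s,V_s)+H_s-h(s),\qquad H_s=\sum_{|\alpha_1|+|\alpha_2|>J}B_s(V_{\alpha_1},V_{\alpha_2}),
\end{equation}
where $h(s)=\sum_{j,i}\calL_{P_s}V_{j,i,2}$ does not depend on the field.

\begin{corollary}\label{cor:small}
Let $s\in[0,\tau]$, let $\phi$ be a field on $D$ with $|\phi|_s\le\delta$, and let $\psi$ be a field on $Y$ with $|\psi|_\tau\le\delta$. Then
\begin{gather}
\|V_s'(\phi)\|_\infty\le\ell^{-3}\delta^2,\qquad |H_s(\phi)|\le a,\label{eq:small1}\\
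\Big|V_s(\phi)-\int U(\phi)\Big|\le C\theta\,\ell^{-4}\delta^4,\label{eq:small2}\\
|V^X_\tau(R\psi)-V^Y_\tau(\psi)|\le\delta^4.\label{eq:small3}
\end{gather}
\end{corollary}

\begin{proof}
Put $b_\alpha=\Lambda^{e_\alpha}\gamma^{2i+l}\delta^k$. Since $e_\alpha\le3|\alpha|$ and $k+2l=2j+2$, we have
\begin{equation}\label{eq:balpha}
b_\alpha\le\delta^2(\theta\delta)^{|\alpha|}\delta^{\,l+4i}.
\end{equation}
By Lemmas~\ref{lem:norms}(a) and~\ref{lem:bounds},
\[
|V_\alpha(\phi)|\le C\ell^{-4}b_\alpha,\qquad \|V'_\alpha(\phi)\|_\infty\le Ck\ell^{-3}b_\alpha/\delta .
\]
There are at most $(m+1)^2$ labels with $|\alpha|=m$, and they have $k\le2m+2$. As $\theta$ is small, it follows that
\[
\sum_{|\alpha|=m}\|V_\alpha'(\phi)\|_\infty\le Cm^3\theta^m\ell^{-3}\delta^{m+1}\le2^{-m}\ell^{-3}\delta^{m+1}.
\]
This gives the first bound in \eqref{eq:small1}. It also gives $|H_s(\phi)|\le n\ell^{-6}\delta^{J+3}\le a^{-6}\delta^J$, which is at most $a$ because $\delta\le e^{-7}$.

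If $|\alpha|=1$ and $\alpha\ne(1,0,4)$, then $l+4i\ge1$. Hence \eqref{eq:balpha} gives $\sum_{\alpha\ne(1,0,4)}b_\alpha\le C\theta\delta^4$, which proves \eqref{eq:small2}. Since $E_{1,0,4}=0$, Lemma~\ref{lem:diff} shows in the same way that the left-hand side of \eqref{eq:small3} is at most $C\theta\eps\gamma^{-5}\delta^4=C\theta\delta^4$.
\end{proof}

\section{The \texorpdfstring{$\varphi^4$}{phi4} measure on a thin slab}
\label{sec:main}

We can now state the main result. For a field $\psi$ on $Y$, let $\iota\psi$ be its extension to $\T^3=\R^3/\Z^3$ which is constant on the cubes of side $a$ centred at the lattice points. Let $d_{\mathrm P}$ be the Prokhorov distance between probability measures on $H^{-1}(\T^3;\R^n)$. The matrices $\mu_*$ and $\mu_{\mathrm W}$ are those of \eqref{eq:mustar}. The second one is the mass which results from Wick ordering the three-dimensional interaction.

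\begin{theorem}\label{thm:main}
Let $n\ge1$, and let $U$ be a homogeneous quartic polynomial on $\R^n$ which is positive away from the origin. There is a constant $C=C(n,U)$ such that, for all even $4\le L\le N$ and all $r$ satisfying Assumption~\ref{ass},
\[
d_{\mathrm P}\Big(\nu^X_{\mu_*+r}\circ(\iota M)^{-1},\ \nu^Y_{\mu_{\mathrm W}+r}\circ\iota^{-1}\Big)\le C\eps^{1/15}.
\]
\end{theorem}

In particular, the time-averaged four-dimensional model and the three-dimensional model have the same limit points as $N\to\infty$. For one component the limit is known. Theorem~\ref{thm:HS} provides constants $c_N=O(\log N)$, and we apply Theorem~\ref{thm:main} with $r=c_N+\rho$.

\begin{corollary}\label{cor:phi43}
Let $n=1$, $U(v)=gv^4/4$ with $g>0$, and $\rho\in\R$. Let $N\to\infty$ along the powers of two, and let $L$ be any even integer with $4\le L\le N(\log N)^{-300}$. Then the law of $\iota M\phi$ under $\nu^X_{\mu_*+c_N+\rho}$ converges weakly on $H^{-1}(\T^3)$ to the $\Phi^4_3$ measure with coupling $g$ and mass parameter $\rho$.
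\end{corollary}

\begin{remark}
The remaining modes vanish in the limit. Indeed, by Theorem~\ref{thm:FSS} and \eqref{eq:gap}, each Fourier coefficient of $\Pi\phi$ has second moment at most $C\eps^2$.
\end{remark}

\begin{remark}
The matrix $\mu_*$ is a finite sum of Feynman integrals. Its first-order term is
\[
\mu_1^X=-\Big(C_0^X(0)-\int_\tau^\infty P_s^\perp(0)\,ds\Big)A ,
\]
which is the thermal tadpole up to an exponentially small correction. We have not tried to optimise the exponents $300$ and $1/15$. The proof does need the coupling to be smaller than a negative power of $\log N$, because it excludes large fields at all sites simultaneously. The theorem concerns a box whose side is comparable to $1/(\lambda T)$, and we make no claim about infinite volume.
\end{remark}

For the proof, let $(W_s)_{0\le s\le\tau}$ be a continuous centred Gaussian process of fields on $D$, defined under a probability $\bbP$, such that the covariance of $W_s$ and $W_u$ is $C_{\max(s,u)}$. Then $W_s$ has the law $\gauss_s$. As $s$ decreases, $W$ is a martingale with independent increments and with quadratic variation $P_s\,|ds|$. We define a probability $\bbQ$ by
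\[
d\bbQ\propto e^{-V_0(W_0)}\,d\bbP .
\]
Under $\bbQ$, the law of $W_0$ is $\nu^X_{\mu_*+r}$ if $D=X$ and $\nu^Y_{\mu_{\mathrm W}+r}$ if $D=Y$. We also put
\[
w=\int W_0,\qquad \Xi_s=W_s-P_sW_0 .
\]
Since $C_s=P_sC_0$, the process $\Xi$ is independent of $W_0$ under $\bbP$. Hence it is independent of $W_0$ under $\bbQ$ as well, and it has the same law under both measures.

\subsection{Estimates}

We first show that the interacting field is close to a constant on every scale. Let $\calG$ be the event that
\[
|W_s-e^{-s}w|_s\le\eta\quad\text{for all }s\in[0,\tau],\qquad\text{and, if }D=X,\quad|\Pi W_\tau|_\tau\le a^5 .
\]

\begin{lemma}\label{lem:fluct}
We have $\bbP(\sup_s|W_s|_s>\eta/4)\le a/4$ and $\bbQ(\calG)\ge1-a$.
\end{lemma}

\begin{proof}
Let $F_s$ be one of three processes: $W_s$ under $\bbP$, $P_sW_0$ under $\bbP$, or $P_s(W_0-w)$ under $\bbQ$. For $m\in\{0,2\}$, each component of $\ell^{1+m}\nabla^mF_s(x)$ is sub-Gaussian with variance parameter at most
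\begin{equation}\label{eq:variance}
2\ell^{2+2m}\sum_p\frac{\omega(p)^m}{1+\omega(p)}\,e^{-s(1+\omega(p))}\le C\gamma .
\end{equation}
For the third process this follows from Theorem~\ref{thm:FSS} and \eqref{eq:gap}. The inequality in \eqref{eq:variance} follows from \eqref{eq:heat3} if $m=0$. If $m=2$, it follows from $\omega e^{-s\omega/2}\le C\ell^{-2}$ and \eqref{eq:heat2}.

We cover $[0,\tau]$ by at most $CJ$ intervals, on each of which $\ell_s$ varies by at most a factor two. On such an interval, we control the supremum of the first process by Doob's inequality. For the other two, $\|\nabla^mF_s\|_\infty$ is largest at the left endpoint, because $P_u$ is a contraction in the supremum norm. A union bound over intervals, sites, components and difference quotients shows that the event $\sup_s|F_s|_s>\eta/4$ has probability at most
\[
CJN^4\exp(-c\eta^2/\gamma)=CJN^4\exp(-c\delta^{-1/2})\le a/4 .
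\]
The bounds for the first two processes give $\sup_s|\Xi_s|_s\le\eta/2$ with probability at least $1-a/2$ under $\bbP$, and therefore also under $\bbQ$. Since $W_s-e^{-s}w=P_s(W_0-w)+\Xi_s$, the first condition in $\calG$ fails with $\bbQ$-probability at most $3a/4$.

Finally, let $D=X$. We have $\Pi W_\tau=P_\tau\Pi W_0+\Pi\Xi_\tau$. By Theorem~\ref{thm:FSS} and \eqref{eq:heat2}, the second moment of $\nabla^m\Pi W_\tau(x)$ under $\bbQ$ is at most
\[
Ca^{-4}P_\tau^\perp(0)\le Ca^{-8}\exp(-8\delta^{-24}).
\]
By Chebyshev's inequality and a union bound, the second condition fails with probability at most $a/4$.
\end{proof}

Next we compute the law of $W_\sigma$ on the event
\[
\calS_\sigma=\big\{|W_s|_s<\delta\ \text{ for all }s\in[0,\sigma]\big\}.
\]

\begin{lemma}\label{lem:girsanov}
For each $\sigma\in[0,\tau]$ there is a number $\kappa_\sigma>0$ such that, for every Borel set $F\subset\{|\phi|_\sigma\le\delta/4\}$,
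\[
\bbQ\big(\{W_\sigma\in F\}\cap\calS_\sigma\big)=\kappa_\sigma\,(1+O(a))\int_Fe^{-V_\sigma}\,d\gauss_\sigma .
\]
The constant in $O(a)$ is absolute.
\end{lemma}

\begin{proof}
We run time from $s=\sigma$ down to $s=0$, and we take stochastic integrals in this direction. By It\^o's formula and \eqref{eq:approx},
\begin{equation}\label{eq:ito}
e^{-V_0(W_0)}=e^{-V_\sigma(W_\sigma)}\,\calE\,\exp\Big(\int_0^\sigma\big[H_s(W_s)-h(s)\big]ds\Big),
\end{equation}
where
\[
\calE=\exp\Big(-\int\big(V_s'(W_s),dW_s\big)-\frac12\int_0^\sigma\big(V_s'(W_s),P_sV_s'(W_s)\big)ds\Big).
\]
Let $I_s$ be the indicator of the event that $|W_u|_u<\delta$ for all $u\in[s,\sigma]$. Define $\widetilde\calE$ like $\calE$, with $V_s'(W_s)$ replaced by $I_sV'_s(W_s)$. Then $\widetilde\calE=\calE$ on $\calS_\sigma$. The new integrand is bounded, so $\widetilde\bbP=\widetilde\calE\,\bbP$ is a probability under which $W_\sigma$ still has the law $\gauss_\sigma$. By Girsanov's theorem,
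\begin{equation}\label{eq:drift}
W_s=W_\sigma-\int_s^\sigma I_uP_uV'_u(W_u)\,du+Z_s ,
\end{equation}
where, under $\widetilde\bbP$, the process $Z$ is independent of $W_\sigma$ and has the law that $W_\cdot-W_\sigma$ has under $\bbP$. By Lemma~\ref{lem:fluct}, $\sup_s|Z_s|_s\le\eta/2$ with $\widetilde\bbP$-probability at least $1-a$.

By \eqref{eq:heat1} and \eqref{eq:small1}, for $s\le u$ we have
\[
I_u|P_uV_u'(W_u)|_s\le I_u|P_uV_u'(W_u)|_u\le C\ell_u^{-2}\delta^2 .
\]
So the integral in \eqref{eq:drift} has $|\cdot|_s$-norm at most $CJ\delta^2\le\delta/4$. Since $\delta/4+\delta/4+\eta/2<\delta$, we obtain
\[
1-a\le\widetilde\bbP(\calS_\sigma\,|\,W_\sigma)\le1\qquad\text{on }\{|W_\sigma|_\sigma\le\delta/4\}.
\]
On $\calS_\sigma$ we also have $|\int_0^\sigma H_s(W_s)\,ds|\le a$, by \eqref{eq:small1}. The lemma follows on integrating \eqref{eq:ito} over $\{W_\sigma\in F\}\cap\calS_\sigma$.
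\end{proof}

\subsection{The constant mode}

To exclude a large value of $w$, we look at the scale on which $w$ has the size of the largest admissible field. On that scale the quartic term dominates the effective potential.

\begin{lemma}\label{lem:zero}
We have $\bbQ\big(\calG\cap\{\gamma|w|>\delta/8\}\big)\le a$.
\end{lemma}

\begin{proof}
We write fields as $\phi=v+\xi$, with $v\in\R^n$ and $\int\xi=0$, and we put $\Gamma\phi=v/2+\xi$. Under $\gauss_\sigma$, the variables $v$ and $\xi$ are independent, and the density of $v$ is at least as large at $v/2$ as at $v$. Hence, for every Borel set $F$ and every $f\ge0$,
\begin{equation}\label{eq:shift}
\int_Ff(\Gamma\phi)\,\gauss_\sigma(d\phi)\le2^n\int_{\Gamma F}f\,d\gauss_\sigma .
\end{equation}
Consider the list formed by those of the lengths $\gamma,\gamma/2,\gamma/4,\dots$ which exceed $a$, followed by $a$ itself. It has at most $CJ$ members. If $\gamma|w|>\delta/8$, then either $\delta/16<\ell|w|\le\delta/8$ for some $\ell$ in the list, or $a|w|>\delta/8$.

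In the first case put $\sigma=\ell^2$. On $\calG$, the event $\calS_\sigma$ then occurs, and $W_\sigma$ belongs to
\[
F=\big\{v+\xi:\ \delta/32\le\ell|v|\le\delta/6,\ |\xi|_\sigma\le2\eta\big\}.
\]
Both $F$ and $\Gamma F$ are contained in $\{|\phi|_\sigma\le\delta/4\}$. For $\phi\in F$ we have $\|\xi\|_\infty\le64(\eta/\delta)|v|$, and so \eqref{eq:small2} gives
\begin{equation}\label{eq:gain}
V_\sigma(\phi)-V_\sigma(\Gamma\phi)\ge\frac{15}{16}U(v)-C\Big(\frac\eta\delta+\theta\Big)|v|^4\ge c|v|^4\ge c(\delta/\gamma)^4=c\delta^{-8}.
\end{equation}
We apply Lemma~\ref{lem:girsanov} to $F$, then \eqref{eq:gain} and \eqref{eq:shift}, and then Lemma~\ref{lem:girsanov} to $\Gamma F$. This gives
\[
\bbQ\big(\{W_\sigma\in F\}\cap\calS_\sigma\big)\le Ce^{-c\delta^{-8}}\kappa_\sigma\int_{\Gamma F}e^{-V_\sigma}d\gauss_\sigma\le Ce^{-c\delta^{-8}}.
\]

In the second case, on $\calG$ the field $W_0$ belongs to $F=\{v+\xi:\ a|v|>\delta/8,\ |\xi|_0\le\eta\}$. The polynomial $V_0-\int U$ is a quadratic form. By \eqref{eq:small2} and homogeneity, it is bounded by $C\theta a^{-4}\delta^2|\phi|_0^2$ for every $\phi$. For $\phi=v+\xi\in F$, its values at $\phi$ and $\Gamma\phi$ are therefore at most $C\theta|v|^4$ in modulus, and \eqref{eq:gain} holds with $\sigma=0$. The law of $W_0$ is exactly proportional to $e^{-V_0}\gauss_0$, so \eqref{eq:shift} gives $\bbQ(W_0\in F)\le Ce^{-c\delta^{-8}}$.

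The total probability is thus at most $CJe^{-c\delta^{-8}}\le a$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Since $d_{\mathrm P}\le1$ and $\eps\ge1/N$, we may assume that $N$ is large. Let $\calG'=\calG\cap\{\gamma|w|\le\delta/8\}$. By Lemmas~\ref{lem:fluct} and~\ref{lem:zero},
\begin{equation}\label{eq:good}
\bbQ(\calG')\ge1-2a,\qquad\text{and on }\calG'\quad|W_s|_s\le\delta/8+\eta\le\delta/6\ \text{ for all }s\in[0,\tau].
\end{equation}

We first compare the two models at scale $\tau$. Let $\mathcal O$ be the set of fields $\psi$ on $Y$ with $|\psi|_\tau\le\delta/6$. Let $\varpi$ be the probability measure on $\mathcal O$ proportional to $e^{-V^Y_\tau}\gauss_\tau^Y$. For a Borel set $F\subset\mathcal O$ put
\[
\widetilde F=\big\{\phi:\ M\phi\in F,\ |\Pi\phi|_\tau\le a^5\big\}\subset\{|\phi|_\tau\le\delta/4\}.
\]
For $\phi\in\widetilde F$, the estimates \eqref{eq:small1} and \eqref{eq:small3} give
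\[
|V^X_\tau(\phi)-V^Y_\tau(M\phi)|\le|V^X_\tau(\phi)-V^X_\tau(RM\phi)|+\delta^4\le n\gamma^{-4}\delta^2a^5+\delta^4\le2\delta^4 .
\]
Hence, by Lemmas~\ref{lem:girsanov} and~\ref{lem:average}, there is a number $\kappa$, independent of $F$, such that
\[
\bbQ^X\big(\{W_\tau\in\widetilde F\}\cap\calS_\tau\big)=\kappa\,(1+O(\delta^4))\,\varpi(F).
\]
For $F=\mathcal O$ the event on the left contains $\calG'$, so $\kappa=1+O(\delta^4)$ by \eqref{eq:good}. It follows that the law of $MW_\tau$ under $\bbQ^X$ is within $C\delta^4$ of $\varpi$ in total variation. By Lemma~\ref{lem:girsanov} and \eqref{eq:good}, the same is true of the law of $W_\tau$ under $\bbQ^Y$. Consequently
\begin{equation}\label{eq:TV}
\big\|\bbQ^X\circ(MW_\tau)^{-1}-\bbQ^Y\circ W_\tau^{-1}\big\|_{\mathrm{TV}}\le C\delta^4 .
\end{equation}

It remains to pass from $W_\tau$ to $W_0$. We treat both lattices at once, with $M=\mathrm{Id}$ if $D=Y$. We have
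\[
M(W_\tau-W_0)=(e^{-\tau}-1)w+\zeta,\qquad \zeta=M\big[(P_\tau-1)(W_0-w)+\Xi_\tau\big].
\]
On $\calG'$ the first term is at most $\tau|w|\le\delta^4$. By Theorem~\ref{thm:FSS}, the Fourier coefficient $\widehat\zeta(p)$ has second moment at most $C\min(\tau,1/\omega(p))$ under $\bbQ$. The map $\iota$ is an isometry in $L^2$, and it sends the lattice mode $p$ to a function with frequencies in $p+2\pi N\Z^3$. Among these frequencies, $p$ has the smallest Euclidean norm. Therefore
\[
\mathbb E_{\bbQ}\|\iota\zeta\|^2_{H^{-1}}\le C\sum_{p}\frac{\min(\tau,1/\omega(p))}{1+p\cdot p}\le C\sqrt\tau=C\delta^3 .
\]
By Chebyshev's inequality and \eqref{eq:good},
\[
\bbQ\big(\|\iota M(W_\tau-W_0)\|_{H^{-1}}>2\delta\big)\le C\delta .
\]
So on each lattice the laws of $\iota MW_\tau$ and $\iota MW_0$ are within Prokhorov distance $C\delta$. Together with \eqref{eq:TV} and $\delta=\eps^{1/15}$, this proves the theorem.\qed

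\appendix

\section{Proof of the heat kernel estimates}
\label{app:heat}

We prove Lemma~\ref{lem:heat}. Let $\omega_1(\xi)=4a^{-2}\sin^2(a\xi/2)$, and let $q_s$ be the probability on $a\Z$ with Fourier transform $e^{-s\omega_1}$. For $b=\pm2/\ell$ we have $a|b|\le2$, and so
\[
\operatorname{Re}\omega_1(\xi+ib)=\omega_1(\xi)\cosh(ab)-2a^{-2}(\cosh(ab)-1)\ge\omega_1(\xi)-C\ell^{-2}.
\]
Since $s\le\ell^2$, the Fourier transform of $e^{bx}\nabla^mq_s(x)$ is bounded by $C(|\xi|+\ell^{-1})^me^{-cs\xi^2}$ for $|\xi|\le\pi/a$. By Plancherel's identity,
\[
\sum_x|\nabla^mq_s(x)|^2e^{4|x|/\ell}\le Ca\ell^{-2m-1}.
\]
As $\sum_xe^{-2|x|/\ell}\le C\ell/a$, the Cauchy--Schwarz inequality gives $\sum_x|\nabla^mq_s(x)|e^{|x|/\ell}\le C\ell^{-m}$. The measure $P_s(x)\,dx$ is $e^{-s}$ times a product of periodisations of $q_s$, and periodisation does not increase distances. This proves \eqref{eq:heat1}.

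For a spatial direction, \eqref{eq:gap} shows that the sum of $e^{-s\omega_1}$ over the frequencies is at most $\min(N,1+Cs^{-1/2})\le C/\ell$. For the time direction, the sum over the non-zero frequencies is at most
\[
e^{-8s/\eps^2}\min\Big(L,\sum_{m\ne0}e^{-8sm^2/\eps^2}\Big)\le Ce^{-8s/\eps^2}\eps/\ell .
\]
This proves \eqref{eq:heat2}. Finally, \eqref{eq:heat3} follows by integrating \eqref{eq:heat2} over $[s,1]$ and using $P_u(0)\le e^{1-u}P_1(0)$ for $u\ge1$.\qed

\section{Gaussian domination and the \texorpdfstring{$\Phi^4_3$}{Phi43} measure}
\label{app:known}

The first theorem is due to Fr\"ohlich, Simon and Spencer \cite{FSS}; see \cite{FILS} for the proof by reflection positivity. It holds for nearest-neighbour models on tori with even sides, with any single-site potential. In our normalisation it reads as follows.

\begin{theorem}\label{thm:FSS}
Let $D\in\{X,Y\}$, let $\mu$ be any symmetric matrix, and let $f\colon D\to\R^n$ satisfy $\int f=0$. Then
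\[
\int e^{(f,\phi)}\,\nu^D_\mu(d\phi)\le\exp\Big(\frac12\big(f,(-\Delta)^{-1}f\big)\Big).
\]
\end{theorem}

The second theorem is \cite[Theorem~2.2]{HS}, which relies on \cite{HM} and \cite{GH}. It is used only in Corollary~\ref{cor:phi43}. In \cite{HS} the coupling is normalised to one and the torus has an arbitrary fixed size, which is equivalent by scaling. The constants $c_N$ are the logarithmic part of the mass renormalisation, see \cite[Theorem~1.1]{HM}.

\begin{theorem}\label{thm:HS}
Let $n=1$ and $U(v)=gv^4/4$ with $g>0$. There are constants $c_N=O(\log N)$ such that, for every $\rho\in\R$, the measures $\nu^Y_{\mu_{\mathrm W}+c_N+\rho}\circ\iota^{-1}$ converge weakly as $N\to\infty$ along the powers of two. The convergence holds in the H\"older--Besov space $C^{-1/2-\beta}(\T^3)$ for small $\beta>0$, and hence in $H^{-1}(\T^3)$. The limit is the $\Phi^4_3$ measure with coupling $g$ and mass parameter $\rho$.
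\end{theorem}

\end{document}
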